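# Recycled Noise Rectification: Locking, Resonance Threshold and Exact Decay Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** An overdamped Brownian particle on a symmetric periodic substrate drifts when its driving noise also modulates the substrate after a delay. The dependence of the drift on the delay has so far been obtained by simulation. We analyze it for white noise by means of an exact balance identity. The jump of the current at zero delay is given in quadratures. Beyond an explicit threshold, an infinitesimal delay stops the particle; near that threshold, a finite delay restarts it. The delay resonance is proved to exist, and for balanced noise amplitudes the initial slope of the response changes sign at an explicit noise level. The tail obeys an exponential bound whose rate is a Dirichlet eigenvalue. For weak recycling that rate is exact, and the whole response curve is determined.

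## I. INTRODUCTION

A random signal that reaches a particle along two paths can both push it and deform the landscape in which it moves. Borromeo, Giusepponi and Marchesoni [1] proposed to exploit this in the rectifier

$$\dot x=a[1+\xi_2(t)]\cos x+\xi_1(t)+\epsilon(t),\tag{1.1}$$

which they called a dumb Maxwell's daemon. Here $\xi_1=\sqrt{Q_1}\,\eta(t)$ is the primary noise and $\xi_2=\sqrt{Q_2}\,\eta(t-\tau)$ is its recycled copy. The source $\eta$ is white and Gaussian with correlation $2\delta(t)$. The independent thermal noise $\epsilon$ has correlation $2D\delta(t)$. Let $j(\tau)$ be the mean velocity and $v=|j|$. The simulations of Ref. [1] show three features:

*(a) a jump*, from $v(0)$ to a smaller, nonzero $v(0+)$;

*(b) a resonance*, that is, a maximum at finite delay, for strong noise;

*(c) a tail*, fitted at weak noise by $v(0+)e^{-a\tau}$.

At $\tau=0$ the process is Markovian and the current follows from the Fokker-Planck equation [2,3]. For $\tau>0$, analytical work has treated switching rates of bistable systems with additive recycled noise [4,5]. It is also known that a vanishing lag between two copies of a Brownian path leaves a Lévy area, and hence a commutator drift [6,7]. Delayed feedback produces a related drift [8]. We know of no derivation of (a)–(c), nor of a criterion for (b).

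We derive all three features, without a closure approximation. The analysis also shows that $v(0+)$ can vanish, and that the exponential fit in (c) must be corrected.

Section II establishes the balance identity. Section III treats the jump and the locking transition. Section IV treats the resonance and the tail, and Sec. V states what remains open.

## II. AN EXACT BALANCE FOR RECYCLED NOISE

Throughout, $a,Q_1,Q_2>0$ and $D\ge0$. Put

$$\sigma=\sqrt{2Q_1},\qquad \kappa=a\sqrt{2Q_2},\qquad Q=Q_1+D.$$

In the Stratonovich interpretation, Eq. (1.1) reads

$$dx=\cos x\,(a\,dt+\kappa\circ dW_{t-\tau})+\sigma\,dW_t+\sqrt{2D}\,dB_t,\tag{2.1}$$

with $W,B$ independent Wiener processes. Let $\mathcal F_t$ denote their history up to time $t$.

On a time window of length at most $\tau$, the three driving increments are independent. Equation (2.1) is then an ordinary stochastic differential equation. It defines a smooth increasing flow $\Phi_{t,t'}$ that commutes with $x\to x+2\pi$. Longer intervals are covered by composition.

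We use the standard flow estimates [9]. On bounded windows, the flow and its $x$ derivatives have moments of all orders, depend smoothly on the coefficients, and obey the stochastic Taylor expansion. By Sobolev's inequality on the circle, these estimates hold for the supremum over $x$. The flow may therefore be evaluated at points correlated with the noise. Random $O(\cdot)$ terms are meant in this sense. The letters $c,C$ denote positive constants.

Displacements from any two starting points differ by at most $2\pi$. Hence $\mathbb E\Phi_{0,T}(0)$ is additive in $T$ up to $2\pi$, so the current exists and

$$|j-T^{-1}\mathbb E\Phi_{0,T}(0)|\le2\pi/T.\tag{2.2}$$

For $\tau>0$, rescaling time by $\tau$ moves the delay into the coefficients. Equation (2.2) then shows that $j$ is jointly continuous in $\tau>0$ and the other parameters.

Introduce the operators

$$P=\sigma\partial_x,\qquad R=\kappa\cos x\,\partial_x,$$

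$$K=a\cos x\,\partial_x+Q\partial_x^2+\tfrac12R^2,\qquad L=K+PR.\tag{2.3}$$

Thus $K$ would be the generator if $\xi_1$ and $\xi_2$ were independent. An overbar denotes the expectation averaged over long times; a fixed Banach limit may be used to define it. For a smooth $F$ with periodic derivative, $\ell(F)$ denotes the mean of $F'$ over a period.

**Balance identity.** *For every $\tau>0$,*

$$\ell(F)\,j=\overline{KF(x_t)}+\overline{P[(RF)\circ\Phi_{t,t+\tau}](x_t)}.\tag{2.4}$$

*As $\tau\to0+$,*

$$\ell(F)\,j=\overline{LF(x_t)}+\tau\,\overline{PLRF(x_t)}+O(\tau^{3/2}).\tag{2.5}$$

Equation (2.4) is a form of Novikov's formula [10], which we derive directly.

*Proof.* Let $h\le\tau$, and let $\Delta$ be the increment of $W$ over $[t-\tau,t-\tau+h]$. Expand the flow and average over the noise after time $t$. The mixed iterated integrals drop out, leaving

$$\mathbb E[F\circ\Phi_{t,t+h}\mid\mathcal F_t]=F+hKF+\Delta RF+\tfrac12(\Delta^2-h)R^2F+O(h^{3/2}).\tag{2.6}$$

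With $\tilde\Phi=\Phi_{t-\tau+h,t}$ we have

$$x_t=\tilde\Phi\big(x_{t-\tau}+\sigma\Delta+\Delta'+O(h)\big),$$

where $\Delta'=O(h^{1/2})$ collects the delayed and thermal kicks. The increment $\Delta$ is independent of the triple $(\tilde\Phi,x_{t-\tau},\Delta')$. For smooth periodic $f$, Taylor's formula therefore gives

$$\begin{aligned}\mathbb E[\Delta f(x_t)]&=h\,\mathbb E[P(f\circ\tilde\Phi)(x_{t-\tau})]+O(h^{3/2}),\\ \mathbb E[(\Delta^2-h)f(x_t)]&=O(h^{3/2}).\end{aligned}\tag{2.7}$$

Evaluate (2.6) at $x_t$, use (2.7), divide by $h$, average over $t$, and let $h\to0$. Since $\mathbb EF(x_T)/T\to\ell(F)j$, this proves (2.4).

Now apply (2.6) and (2.7) with $h=\tau$ to the last term of (2.4). In this case $\tilde\Phi$ is the identity, and the term becomes the average of

$$PRF+\tau(PKRF+P^2R^2F)+O(\tau^{3/2}).$$

This is (2.5). ∎

## III. THE DAEMON AT VANISHING DELAY

Define

$$s(x)=\sigma+\kappa\cos x,\qquad g=\sqrt{s^2+2D},\qquad \Lambda=Q_2(a^2Q_2-Q_1).$$

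Call the parameters *locked* if $D=0$ and $\Lambda\ge1$. For $\theta=0,1$ set

$$\frac{\pi}{v_\theta}=\iint\frac{dx\,dy}{g(x)g(y)}\exp\!\Big[\int_x^y\frac{2a\cos z}{g^2}dz\Big]\cosh\!\Big[\theta\int_x^y\frac{\sigma\kappa\sin z}{g^2}dz\Big].\tag{3.1}$$

The domain is $0\le x<2\pi$, $y>x$, with no zero of $g$ in $[x,y]$.

**Result 1.** *One always has $j(0)=-v_0<0$. For unlocked parameters, $j(0+)=-v_1$ and $0<v_1<v_0$. For locked parameters, $j(0+)=0$. The limit $j(0+)$ is continuous in the parameters.*

*Proof.* Consider

$$L_\theta=\tfrac12g^2\partial_x^2+b_\theta\partial_x,\qquad b_\theta=a\cos x+\tfrac12ss'-\tfrac12\theta\sigma\kappa\sin x.$$

Then $L_0$ is the generator at $\tau=0$, and $L_1=L$. The function $g$ has zeros only if $D=0$ and $\kappa\ge\sigma$. They lie at the points $x_\pm$ with $\cos x_\pm=-\sigma/\kappa$ and $\pm\sin x_\pm\ge0$, where

$$b_\theta(x_\pm)=-\frac{a\sigma}{\kappa}\big(1\pm\theta\sqrt\Lambda\big).\tag{3.2}$$

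Suppose first that $b_\theta<0$ at every zero of $g$. This covers $\theta=0$, and also $\theta=1$ for unlocked parameters. Let $\varphi'=(2a\cos x-\theta\sigma\kappa\sin x)/g^2$. For smooth periodic $f$, the equation $\frac12g^2w'+b_\theta w=f$ is solved by

$$w_f(x)=-2\int_x^{x^*}\frac{f(y)\,e^{\varphi(y)-\varphi(x)}}{g(x)g(y)}\,dy,\tag{3.3}$$

where $x^*$ is the next zero of $g$, or $+\infty$ if there is none.

Without zeros, the integral converges because $\oint\varphi'<0$. Indeed, $g(x)>g(\pi-x)$ whenever $\cos x>0$. At a zero, l'Hôpital's rule gives the limit $f/b_\theta$ from both sides. The function $w_f$ is smooth there by Hörmander's theorem [11], because the drift does not vanish. It is the only smooth periodic solution, since the homogeneous solution $e^{-\varphi}/g$ is unbounded.

Choose $Y'$ proportional to $w_1$ (the solution for $f=1$), with $\ell(Y)=1$. Then $Y'>0$ and

$$L_\theta Y=2\pi\Big/\oint w_1=-v_\theta.\tag{3.4}$$

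To obtain the form (3.1), symmetrize the double integral under $(x,y)\to(-y,-x)$. This preserves the cosine integral and reverses the sine integral.

For $\theta=0$, Itô's formula applied to $Y$ gives $j(0)=-v_0$. For $\theta=1$, Eq. (2.5) with $F=Y$ gives $j(0+)=-v_1$. The hyperbolic cosine in (3.1) makes $v_1<v_0$.

Next let the parameters be locked, and write $b=b_1$. By (2.5), any limit point $j_*$ of $j(\tau)$ as $\tau\to0+$ satisfies

$$\ell(F)j_*=\int LF\,d\nu\quad\text{for all }F,\tag{3.5}$$

where $\nu$ is a weak limit of the mean distribution of $x_t$ on the circle.

Take for $F'$ a nonnegative periodic bump of unit mass and width $\delta$, centered at $x_\pm$. The difference $LF-b(x_\pm)F'$ is uniformly bounded, vanishes at $x_\pm$, and has shrinking support. Its integral therefore tends to zero with $\delta$, and

$$j_*=2\pi\lim_{\delta\to0}\,b(x_\pm)\int F'\,d\nu.$$

By (3.2), $b(x_+)<0\le b(x_-)$. Hence $j_*=0$.

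Finally, (3.5) determines $j_*$ uniquely for both locked and unlocked parameters. It is preserved under limits of the parameters, which proves continuity. ∎

On the *balanced line* $D=0$, $Q_1=a^2Q_2$, the substitution $z=\tan(x/2)$ gives

$$L_\theta=Q_1\partial_z^2+\big[\tfrac a2(1-z^2)-\theta Q_1z\big]\partial_z.$$

One integration in (3.1) is then Gaussian. The other is the integral familiar from the white-noise Schrödinger problem [12]:

$$\frac{\sqrt{2\pi aQ_1}}{v_\theta}=\int_0^\infty\frac{dh}{\sqrt h}\exp\Big\{\frac a{2Q_1}\Big[\Big(1+\frac{\theta^2Q_1^2}{a^2}\Big)h-\frac{h^3}{12}\Big]\Big\}.\tag{3.6}$$

## IV. PROPERTIES OF THE RESPONSE CURVE

Call the response *resonant* if $v$ attains, at some $\tau>0$, a maximum larger than $v(0+)$. The function $v$ is continuous for $\tau>0$, and it tends to zero at infinity by Result 4 below, whose proof is independent. It is therefore enough to find one positive delay with $v(\tau)>v(0+)$. By the continuity statements above, resonance persists under small changes of all parameters.

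### (1) Onset of the resonance

For unlocked parameters take $\theta=1$ in (3.3), and define

$$\rho(f)=\oint w_f\Big/\oint w_1,\qquad \mu=\rho(Y')>0.$$

The functional $\rho$ is a probability measure. By construction, $f-\rho(f)=LF$ for some periodic $F$. By uniqueness of $w_f$, $\rho(LF)=0$ for every periodic $F$.

**Result 2.** *For all unlocked parameters,*

$$v(\tau)=v(0+)-\tau\,\rho(PLRY)+O(\tau^{3/2}).\tag{4.1}$$

*On the balanced line the initial slope is*

$$\boxed{\,v'(0+)=\frac{2Q_1}{5a}\,(4Q_1^2-a^2)\,\mu\,}\tag{4.2}$$

*Thus the response is resonant for every $Q_1>a/2$ on this line, whereas it starts downward for $Q_1<a/2$.*

The resonant range contains the point $a=Q_1=Q_2=1$ used in Ref. [1].

*Proof.* Equation (2.5) with periodic $F$ gives $\overline{f(x_t)}=\rho(f)+O(\tau)$. Inserting this into (2.5) with $F=Y$ proves (4.1).

On the balanced line, rescale time by $\sigma^2$. Then $\sigma=\kappa=1$, and $a$ becomes $q=a/2Q_1$. Set

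$$S=P+R,\qquad H=[P,R]=-\sin x\,\partial_x,\qquad U=qR+\tfrac12H.$$

Then $L=\frac12S^2+U$, and direct calculation gives

$$[S,R]=H,\quad[S,H]=-S,\quad[H,R]=P,\quad H^2=P^2-R^2.\tag{4.3}$$

For a product $M$ of one or more of these vector fields, write $\langle M\rangle=\rho(MY)$. Since $\rho$ is invariant and $LY$ is constant,

$$\langle LM\rangle=\langle ML\rangle=0.\tag{4.4}$$

Write $\{A,A'\}=AA'+A'A$ and $(A,A')=\frac12\langle\{A,A'\}\rangle$, and note that $\langle P\rangle=\mu$. For a field $A$, put $A_1=[S,A]$ and $A_2=[S,A_1]$, so that

$$[L,A]=\tfrac12\{S,A_1\}+[U,A].$$

The relations $\langle[L,A]\rangle=0$ for $A=S,R,H$ read

$$\langle S\rangle=2q\langle H\rangle,\qquad(S,H)=-\tfrac12\mu,\qquad(S,S)=-q\mu.\tag{4.5}$$

Equation (4.4) also gives $\langle[S,L]A\rangle=\langle S[L,A]\rangle$. Eliminating $S^2=2L-2U$ turns this into

$$\big\langle[S,U]A+2UA_1+\tfrac12SA_2-S[U,A]\big\rangle=0,$$

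where $[S,U]=qH-\frac12S$. For $A=R$ and $A=H$ this is, respectively,

$$\langle qHR+2qRH+H^2-S^2\rangle=0,$$

$$\langle qH^2-\tfrac12SH-HS-2qRS+qSP\rangle=0.$$

Symmetrize with (4.3) and use (4.5). Together with the last identity in (4.3), this gives three linear equations:

$$\begin{aligned}3q(R,H)+(H,H)&=-\tfrac12q\mu,\\ q(H,H)-3q(S,R)&=(q^2-\tfrac34)\mu,\\ (H,H)+2(S,R)&=-q\mu.\end{aligned}$$

Hence

$$(H,H)=-\Big(\frac q5+\frac3{10q}\Big)\mu,\qquad q(R,H)=\Big(\frac1{10q}-\frac q{10}\Big)\mu.\tag{4.6}$$

It remains to evaluate $\langle PLR\rangle=\langle SLR\rangle-\langle RLR\rangle$. By (4.4),

$$\langle SLR\rangle=\langle qHR-\tfrac12SR\rangle,$$

$$-\langle RLR\rangle=\tfrac12\langle[[L,R],R]\rangle=\langle\tfrac12H^2+\tfrac14\{S,P\}+\tfrac14H\rangle.$$

Since $-\frac12SR+\frac14\{S,P\}+\frac14H=\frac12(P^2-R^2)=\frac12H^2$, we obtain

$$\langle PLR\rangle=(H,H)+q(R,H)+\tfrac12q\mu=\frac\mu5\Big(q-\frac1q\Big).$$

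Restoring the time unit multiplies the slope by $\sigma^4$, which gives (4.2). ∎

### (2) Restart of a locked daemon

At the locking threshold $v(0+)=0$, and expansion (4.1) is unavailable.

**Result 3.** *If $D=0$ and $\Lambda=1$, then $j(\tau)<0$ for all sufficiently small $\tau>0$. Consequently the response is resonant in a neighborhood of the entire locking threshold. On the locked side of this neighborhood, $v(0+)=0<\max_{\tau>0}v(\tau)$.*

*Proof.* We first remove the delayed differential by a transformation of Doss-Sussmann type [13]. Let $\psi_u$ be the flow of $R$, so that $\partial_u\psi_u=R\psi_u$. Set

$$Z_t=W_t-W_{t-\tau},\qquad X_t=\psi_{Z_t}(x_t).$$

On each window, the pair $(x,Z)$ is driven by $P+\partial_u$ through $W_t$, and by $R-\partial_u$ through $W_{t-\tau}$. The second field annihilates $\psi$. Itô's formula gives

$$dX=\hat s\,dW_t+\hat b\,dt,\qquad \hat s=s\,\psi_Z',\qquad \hat b=b\,\psi_Z'+\tfrac12s^2\psi_Z'',\tag{4.7}$$

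with the coefficients evaluated at $x_t$. The values of $(x,Z)$ at the start of a window may be substituted into this formula, since they are independent of the later increments of $W$.

At threshold, the zeros of $s$ are simple and $b(x_+)<0=b(x_-)$. Therefore $b\le C|s|$ everywhere.

Let $\omega(x)=(s^2+\tau)^{1/2}$. Choose $F'=e^{-\Psi}$, with $\Psi(0)=0$ and

$$\Psi'=M/\omega-\gamma\chi,\qquad \gamma=M\oint dx/\omega=O(\ln\tau^{-1}).$$

Here $M$ is a constant to be fixed. The function $\chi$ is a smooth periodic bump of unit mass, with $0\le\chi\le\tau^{-1/4}$, supported within $\tau^{1/4}$ of $x_+$. Then $\Psi$ is periodic and $e^{\pm\Psi}\le\tau^{-C}$. Since $|X-x|\le\kappa|Z|$, Itô's formula yields

$$\ell(F)j=\overline\Xi,\qquad \Xi=e^{-\Psi(X_t)}\big[\hat b-\tfrac12\hat s^2\Psi'(X_t)\big].\tag{4.8}$$

Put $y=X_{t-\tau}$ and abbreviate $\omega=\omega(y)$. Consider the event that, throughout $[t-\tau,t]$,

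$$|Z|\le\tau^{2/5},\qquad|X-y|\le\tau^{1/4}\omega.$$

Until one of these bounds fails, $|\hat s|\le C\tau^{-1/10}\omega$ and $|\hat b|\le C$. Gaussian and exponential martingale bounds show that the event fails with probability $O(\tau^n)$ for every $n$. On the event, expanding $x_t=\psi_{-Z_t}(X_t)$ gives

$$\hat s=\zeta+O(\tau^{1/4}\omega),\qquad \zeta=s(y)+\kappa^2\sin y\cos y\,Z_t.$$

The variable $Z_t$ is Gaussian with variance $\tau$ and is independent of $y$. Also $\sin x_\pm\cos x_\pm\ne0$. Thus

$$c\,\omega^2\le\mathbb E(\zeta^2\mid y)\le C\omega^2.\tag{4.9}$$

Fix a neighborhood of $x_+$ on whose closure $b<0$. If $y$ lies in it, then $\hat b\le-c$, while

$$\hat s^2\gamma\chi(X_t)=O(\tau^{1/4}\ln\tau^{-1}).$$

Hence $\Xi\le-c\tau^C$.

If $y$ lies outside it, then $\chi$ vanishes between $y$ and $X_t$, and $\Psi(X_t)-\Psi(y)=o(1)$. Using $\hat b\le C|s(x_t)|$, we find for small $\tau$

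$$\Xi\le e^{-\Psi(y)}\Big[C(|\zeta|+\omega)-\frac{M\zeta^2}{8\omega}\Big],$$

with $C$ independent of $M$. By (4.9), for large fixed $M$ the conditional mean of the right side is at most $-\omega e^{-\Psi(y)}\le-\tau^{C}$.

The exceptional event contributes $O(\tau^n)$ for every $n$, because $\Xi$ and its bounds have second moments at most polynomial in $1/\tau$. Therefore $\overline\Xi<0$ for small $\tau$. Since $\ell(F)>0$, we have $j<0$. The remaining statements follow from the continuity of $j(\tau)$ and $j(0+)$. ∎

### (3) Long delays

Let $\lambda>0$ be the lowest Dirichlet eigenvalue of $-K$ on $J=(-\pi/2,\pi/2)$, the interval between a barrier top and a well bottom.

**Result 4.** *For all parameters and all $\tau>0$,*

$$v(\tau)\le C\sigma\kappa\,e^{-\lambda\tau},\qquad|\lambda-Q|\le a+a^2Q_2.\tag{4.10}$$

*For fixed $a,Q_1,D$, the constant $C$ is uniform over $\kappa\le1$.*

*Proof.* The bound on $\lambda$ follows by pairing the positive ground state with the identity

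$$-K\cos x=(Q+a\sin x+a^2Q_2\cos2x)\cos x.$$

Let $Y_\infty$ solve $KY_\infty=0$ with $\ell(Y_\infty)=1$. Explicitly,

$$Y_\infty'\propto g_\infty^{-1}\exp\Big(-\int^x\frac{2a\cos z}{g_\infty^2}\,dz\Big),\qquad g_\infty^2=2Q+\kappa^2\cos^2x.$$

The function $G=\cos x\,Y_\infty'$ is positive on $J$ and odd under $x\to\pi-x$. Identity (2.4) with $F=Y_\infty$ becomes

$$j=\sigma\kappa\,\overline{u_\tau'(x_t)},\qquad u_\tau=\mathbb E[G\circ\Phi_{t,t+\tau}\mid\mathcal F_t].\tag{4.11}$$

Measure time from the start of this window. Let $V$ be its delayed Wiener process, and $\sqrt{2Q}\,N$ its total additive noise. The random function $u_\tau$ depends only on $V$, and $\mathbb Eu_\tau=e^{\tau K}G$.

Given $V$, the motion is a Markov diffusion [13]. It is symmetric under $x\to\pi-x$, $N\to-N$. Hence $u_\tau$ is odd under this reflection and vanishes at the ends of $J$. By the strong Markov property, paths leaving $J$ contribute zero, so $u_\tau\ge0$ on $J$.

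Both $G$ and the Dirichlet ground state are comparable to $\cos x$ on $J$. The maximum principle gives

$$c\,e^{-\lambda\tau}\cos x\le\mathbb Eu_\tau(x)\le Ce^{-\lambda\tau}\cos x,\qquad x\in J.\tag{4.12}$$

For $\tau\ge1$, Gaussian integration by parts in $N$, that is, Bismut's formula [14], gives

$$u_\tau'(x)=\mathbb E[\tilde u(\Phi_{0,1}(x))\,\beta(x)\mid V],\qquad \beta(x)=\frac1{\sqrt{2Q}}\int_0^1\Phi_{0,r}'(x)\,dN_r.\tag{4.13}$$

Here $\tilde u$ is a copy of $u_{\tau-1}$, independent of the first unit of time, and $\mathbb E\|\beta\|_\infty<\infty$.

A nonnegative function that vanishes at both ends of $J$ satisfies $\|\tilde u\|_\infty^2\le\|\tilde u'\|_\infty\int_J\tilde u$. Put $m(\tau)=\mathbb E\|u_\tau'\|_\infty$. Equations (4.12) and (4.13) and the Cauchy-Schwarz inequality give

$$m(\tau)\le C\big[m(\tau-1)\,e^{-\lambda\tau}\big]^{1/2}.$$

Since $m$ is bounded on $[0,1]$, induction yields

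$$m(\tau)\le Ce^{-\lambda\tau}.\tag{4.14}$$

With (4.11), this proves (4.10). All constants are uniform for $\kappa\le1$. ∎

### (4) Weak recycling

Let $K_0=a\cos x\,\partial_x+Q\partial_x^2$. Its Boltzmann density is $\rho_0=e^{a\sin x/Q}/[2\pi I_0(a/Q)]$, with $I_0$ the modified Bessel function.

**Result 5.** *Fix $a,Q_1,D$. As $Q_2\to0$, uniformly over all $\tau>0$,*

$$j(\tau)=-[1+o(1)]\,\frac{a\sigma\kappa}{Q}\int_0^{2\pi}\rho_0\cos x\;e^{\tau K}G\,dx.\tag{4.15}$$

*In particular, for all sufficiently small $Q_2$ the current is negative at every delay, and $ce^{-\lambda\tau}\le v(\tau)\le Ce^{-\lambda\tau}$.*

*Proof.* By (4.12) and reflection symmetry, the integral in (4.15) is positive and comparable to $e^{-\lambda\tau}$. Since $\rho_0'=(a/Q)\rho_0\cos x$, it suffices by (4.11) to show

$$\overline{u_\tau'(x_t)}=\int_0^{2\pi}\rho_0\,(\mathbb Eu_\tau)'\,dx+o(1)\,e^{-\lambda\tau}.\tag{4.16}$$

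Fix $T$. For $\tau\le T+1$ we have $u_\tau'=\mathbb Eu_\tau'+O(\kappa)$. Also, (2.4) with periodic $F$ gives $\overline{f(x_t)}=\int\rho_0f+O(\kappa)$ for smooth periodic $f$. This proves (4.16) in that range.

For $\tau>T+1$, replace $\Phi_{0,1}$ and $\beta$ in (4.13) by their values at $\kappa=0$. By independence and (4.14),

$$u_\tau'(x)=\int_Jk(x,y)\,\tilde u(y)\,dy+O(\kappa e^{-\lambda\tau}),\tag{4.17}$$

where the error is measured by the mean of its supremum over $x$. The smooth deterministic kernel $k$ represents $\partial_xe^{K_0}$ on functions odd under the reflection.

We must control the correlation between $x_t$ and $\tilde u(y)$. For fixed $y\in J$, weight the probability measure by $\tilde u(y)/\mathbb E\tilde u(y)$. This weight involves only the increments of $W$ on $[t-\tau+1,t]$.

The weighted measure is a marginal of a Doob transform. Run an auxiliary diffusion with generator $K$ from $y$, driven by those increments and an independent additive noise. Kill it on leaving $J$, and weight its endpoint by $G$. By Girsanov's theorem, $W$ acquires the drift

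$$\frac{R\,e^{rK}G}{e^{rK}G},$$

evaluated at the auxiliary position, with $r$ the remaining time. By (4.12) and (4.14), this drift is bounded by $C\kappa$, uniformly in $y$ and $r$.

Remove the drift on $[t-T,t]$. This changes the measure by at most $C\kappa\sqrt T$ in total variation. The direct noise on that interval is now independent of the past. The delayed noise acting there predates the weighting and retains its law.

Thus $\Phi_{t-T,t}$ is within $C_T\kappa$ of the $\kappa=0$ flow, and the latter is independent of $x_{t-T}$. The $\kappa=0$ diffusion relaxes exponentially to $\rho_0$ from any starting point. Therefore

$$\frac{\mathbb E[k(x_t,y)\tilde u(y)]}{\mathbb E\tilde u(y)}=\int_0^{2\pi}\rho_0(x)k(x,y)\,dx+O(C_T\kappa+e^{-cT}).$$

Multiply by $\mathbb E\tilde u(y)$, integrate over $J$, and use (4.12) and (4.17). Letting first $\kappa\to0$ and then $T\to\infty$ proves (4.16). ∎

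At fixed delay we may set $\kappa=0$ inside the integral (4.15). Then $\rho_0Y_\infty'=1/(2\pi I_0^2)$, and $K_0$ is self-adjoint with respect to $\rho_0$. Consequently

$$j(\tau)\simeq-\frac{a^2\sqrt{Q_1Q_2}}{\pi Q\,I_0^2(a/Q)}\int_0^{2\pi}\cos x\;e^{\tau K_0}\cos x\,dx.\tag{4.18}$$

If next $Q\to0$, the semigroup converges to the deterministic flow, so that

$$e^{\tau K_0}\cos x\to\frac{\cos x}{\cosh a\tau+\sin x\,\sinh a\tau}.$$

The integral is elementary and gives

$$\lim_{Q\to0}\ \lim_{Q_2\to0}\ \frac{v(\tau)}{v(0+)}=\operatorname{sech}^2\frac{a\tau}2.\tag{4.19}$$

In this limit, Eq. (4.19) replaces the fitting law $e^{-a\tau}$ of Ref. [1]. The curve starts with zero slope and ends as $4e^{-a\tau}$. At finite noise and weak recycling the decay rate is $\lambda$, which by (4.10) grows like $Q_1+D$ for strong additive noise.

## V. CONCLUSIONS

The jump, the resonance and the tail of the recycled-noise rectifier have been derived from its Langevin equation. The jump is always downward. For $D=0$ it reaches zero exactly when $Q_2(a^2Q_2-Q_1)\ge1$. Just beyond that threshold, a daemon that reacts almost at once transports nothing, whereas a slower one sustains a current. On the balanced line, a small increase of the delay improves transport for $Q_1>a/2$ and reduces it for $Q_1<a/2$.

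These results concern white noise; finite correlation times are not treated. Identity (2.4) is exact at every delay, but it is not a closed Fokker-Planck equation. We have not excluded a later maximum on the balanced line for $Q_1\le a/2$, nor proved a restart deep in the locked region. The absence of current reversals at all delays, and the sharpness of the rate $\lambda$, remain open for strong recycling.
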